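\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{specimen}{Example}
\renewcommand{\thespecimen}{\Alph{specimen}}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\val}{\operatorname{val}}

\begin{document}
\title{The price of multiplication in secret sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

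\begin{abstract}
Cramer, Damg\aa rd and Maurer showed that a linear secret sharing scheme with a $Q_2$ adversary structure can be made multiplicative by doubling every share. We prove that the factor two is optimal over every finite field. We construct structures with ideal linear schemes for which every multiplicative scheme, linear or not, gives almost every player a share of almost twice the entropy of the secret. Over fields of square order the structures can be chosen self-dual, and then the bound persists when many secrets are shared at once. The examples exploit the gap between isotropy and its tropical analogue.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a finite field and let $P$ be a set of $N$ players. A secret sharing scheme distributes an element of $K$ among the players so that the coalitions in a prescribed family $\cA$, the adversary structure, learn nothing about it. It is ideal if each share is as long as the secret. It is multiplicative if, given sharings of two secrets, each player can compute a field element from its own two shares so that these elements add up to the product of the secrets. This property of Shamir's scheme underlies the classical protocols for secure multiparty computation \cite{BGW88,CCD88}. It forces $\cA$ to be $Q_2$, which means that no two members of $\cA$ cover $P$.

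Cramer, Damg\aa rd and Maurer \cite{CDM00} proved that every linear scheme with a $Q_2$ structure can be turned into a multiplicative one of at most twice the size. Shamir's scheme needs no enlargement, and this raises the problem of finding the true factor. Cramer et al.\ \cite{CDG08} singled out the self-dual structures, which are the maximal $Q_2$ structures. They asked whether every self-dual structure with an ideal linear scheme has an ideal multiplicative one, and showed that this amounts to asking whether every representable identically self-dual matroid comes from a self-dual code. Padr\'o and Gracia \cite{PG06} confirmed this for matroids on at most eight elements. Geiger, Hashimoto, Sturmfels and Vlad \cite{GHSV22} found a counterexample over $\CC$ in a computer census of small matroids; see also \cite{GZ25}. Such an example shows that some share of a linear scheme may have to grow. It does not determine the factor, and it says nothing about nonlinear schemes.

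We determine the factor using an idea from the work of Balla and Olarte \cite{BO21} on the tropical symplectic Grassmannian. Building on Rinc\'on \cite{Rin12}, they use the fact that different forms can have the same tropicalization, and they show that a realizable matroid can be tropically isotropic without having an isotropic realization. To transfer this idea, view an ideal linear scheme as a subspace $L\subseteq K^{\{0\}\cup P}$, where coordinate $0$ holds the secret, and compare the following conditions:
\begin{enumerate}
\item $L$ is isotropic for the symmetric form $x_0y_0-\sum_p x_py_p$.
\item $L$ is isotropic for the Hermitian form $x_0\ov{y_0}-\sum_p x_p\ov{y_p}$, where the bar is an involution of $K$.
\item $L$ is tropically isotropic: the supports of two vectors of $L$ never meet in exactly one coordinate.
\item The supports of two vectors of $L$ never meet in exactly $\{0\}$.
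\end{enumerate}
Each of (1) and (2) implies (3), which implies (4). Condition (1) makes the scheme multiplicative, while (4) is the $Q_2$ property. The construction of \cite{CDM00} passes from (4) to multiplicativity through $L\times L^\perp$, the space whose tropicalization is the conormal bundle of \cite[Section 8]{BO21}. The problem is whether there is a cheaper way.

Our main result (Theorem \ref{thm:main}) says that there is none. For every $\eps>0$ and every prime $\ell$, we construct an ideal scheme over $\FF_\ell$ satisfying (4) and an ideal self-dual scheme over $\FF_{\ell^2}$ satisfying (2). In any multiplicative scheme for either structure, all but $\eps N$ players receive more than $2-\eps$ times the entropy of the secret. This scheme may be nonlinear, as in Barkol, Ishai and Weinreb \cite{BIW10}, and its secrets may lie in any finite field. For the self-dual structure they may also be vectors of any length, multiplied coordinatewise. Hence the optimal factor is exactly $2$ over every finite field (Corollary \ref{cor:factor}), and the question of \cite{CDG08} has a negative answer in every positive characteristic (Corollary \ref{cor:matroid}).

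The obstruction is easiest to see in the Hermitian case. The supports of the vectors of $L$ can record the trace and the norm of an element $\theta\neq\ov\theta$. A symmetric form would need a single scalar $\rho$ to play the roles of both $\theta$ and $\ov\theta$, but the equations
\[
2\rho=\theta+\ov\theta,\qquad \rho^2=\theta\ov\theta
\]
have no common solution. Most of our work goes into extracting such a scalar from a scheme about which we know only that many shares have entropy below $2-\eps$ times that of the secret.

Section \ref{sec:sharing} recalls multiplicative secret sharing and the doubling construction. Section \ref{sec:tropical} relates them to tropical isotropy, states the main theorem and deduces it from the next three sections. Section \ref{sec:webs} contains the entropy bounds, which apply to a distinguished set of players. Section \ref{sec:composition} makes the remaining players a negligible fraction, and Section \ref{sec:menagerie} builds the two examples. Section \ref{sec:ahead} collects open questions.

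\section{Multiplicative Secret Sharing}\label{sec:sharing}
We write $[g]=\{1,\dots,g\}$. Throughout, $P$ is a finite set with $0\notin P$, and $\ell$ is a prime. An \emph{adversary structure} is a nonempty family $\cA$ of subsets of $P$ which is closed under taking subsets. It is $Q_2$ if no two members cover $P$. It is \emph{self-dual} if, for every $A\subseteq P$, exactly one of $A$ and $P\setminus A$ belongs to $\cA$.

Let $K$ be a finite field and let $R=K^k$ with the coordinatewise product. The usual setting is $k=1$.

\begin{definition}
A \emph{scheme} with secrets in $R$ is a random vector $S=(S_0,(S_p)_{p\in P})$, where $S_0$ is uniform on $R$ and $S_p$ takes values in a finite set $\Sigma_p$. Let $\Omega$ be the set of values that $S$ takes with positive probability.
\begin{enumerate}
\item A set $A\subseteq P$ is \emph{private} if $S_A=(S_p)_{p\in A}$ is independent of $S_0$. The scheme is \emph{$\cA$-private} if all members of $\cA$ are private.
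\item The scheme is \emph{multiplicative} if there are functions $B_p:\Sigma_p\times\Sigma_p\to R$ with
\begin{equation}\label{eq:mult}
\sum_{p\in P}B_p(\omega_p,\omega'_p)=\omega_0\omega'_0\qquad\text{for all }\omega,\omega'\in\Omega.
\end{equation}
\end{enumerate}
We put $h_p=H(S_p)/\log|R|$, where $H$ is Shannon entropy. The \emph{size} of the scheme is $\sum_p h_p$.
\end{definition}

For $k=1$ this is $2$-multiplicativity in the sense of \cite{BIW10}. The functions $B_p$ are arbitrary. Since $H(S_p)\le\log|\Sigma_p|$, a lower bound on $h_p$ also bounds the length of the share.

A \emph{$K$-linear scheme} is a uniformly random vector of a subspace $L\subseteq K\oplus\bigoplus_p K^{d_p}$ on which the first coordinate $x_0$ does not vanish identically. Here $h_p\le d_p$, with equality if we replace $K^{d_p}$ by the projection of $L$. We call $L$ \emph{ideal} if every $d_p$ is $1$. The private sets of $L$ form the family
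\[
\cA(L)=\{A\subseteq P\mid \text{some }x\in L\text{ has }x_0=1\text{ and }x_A=0\}.
\]
For every other $A$, the secret is a linear function of $x_A$. Extending the field does not change $\cA(L)$.

Let $L^\perp$ consist of all $y$ such that $x_0y_0=\sum_p x_p\cdot y_p$ for every $x\in L$. A vector $y\in L^\perp$ with $y_0=1$ and $y_A=0$ is the same thing as a linear formula for $x_0$ in terms of $x_{P\setminus A}$. Thus
\begin{equation}\label{eq:dual}
\cA(L^\perp)=\{A\subseteq P\mid P\setminus A\notin\cA(L)\}.
\end{equation}
We recall the upper bound together with its short proof.

\begin{proposition}[\cite{CDM00}]\label{prop:cdm}
If $\cA(L)$ is $Q_2$, there is a multiplicative $K$-linear scheme with the same private sets in which player $p$ receives $2d_p$ field elements.
\end{proposition}
\begin{proof}
Take $\{(x,y)\in L\times L^\perp\mid x_0=y_0\}$, with secret $x_0$ and shares $(x_p,y_p)$. Its private sets form $\cA(L)\cap\cA(L^\perp)$, which is $\cA(L)$ by \eqref{eq:dual} and the $Q_2$ property. The functions $B_p((x_p,y_p),(x'_p,y'_p))=x_p\cdot y'_p$ satisfy \eqref{eq:mult}.
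\end{proof}

\section{Tropical Isotropy}\label{sec:tropical}
\subsection{Two Forms with One Tropicalization}
Give a finite field $F$ the trivial valuation, so that $\val(0)=\infty$ and $\val(a)=0$ for $a\ne0$. In analogy with \cite{Rin12,BO21}, call $x,y\in F^{\{0\}\cup P}$ \emph{tropically orthogonal} if the minimum of $\val(x_i)+\val(y_i)$ is infinite or is attained at least twice. This says that their supports do not meet in exactly one coordinate. An ideal scheme $L$ has a $Q_2$ structure precisely when any two of its vectors with nonzero secret are tropically orthogonal.

For $F=\FF_{\ell^2}$ write $\ov a=a^\ell$. We call an ideal scheme $L$ over this field \emph{Hermitian} if
\[
x_0\ov{y_0}=\sum_{p\in P}x_p\ov{y_p}\qquad\text{for all }x,y\in L.
\]
Conjugation preserves supports, so this identity has the same tropical consequences as its symmetric counterpart.

\begin{lemma}\label{lem:selfdual}
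If $|P|$ is odd, every Hermitian scheme on $P$ is contained in a Hermitian scheme $L$ such that $\cA(L)$ is self-dual and the matroid of $L$ equals its dual.
\end{lemma}
\begin{proof}
For a nondegenerate Hermitian form on a space of even dimension over a finite field, every maximal totally isotropic subspace has half the dimension \cite[Chapter 10]{Tay92}. Let $L$ be one that contains the given scheme. Then $\ov L\subseteq L^\perp$, and the dimensions agree. So $L$ and $L^\perp=\ov L$ have the same matroid and the same private sets. Now use \eqref{eq:dual}.
\end{proof}

\subsection{The Optimal Factor}
We can now state our main result. Its proof assembles the results of Sections \ref{sec:webs}, \ref{sec:composition} and \ref{sec:menagerie}, which concern certain families of supports that we call webs (Definition \ref{def:web}).

\begin{theorem}\label{thm:main}
Let $\ell$ be a prime and $0<\eps<1$. Each of the following holds for infinitely many numbers of players $N$.
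\begin{itemize}
\item[(a)] There is an ideal $\FF_\ell$-linear scheme with a $Q_2$ structure $\cA$ such that every $\cA$-private multiplicative scheme with secrets in any finite field has $h_p>2-\eps$ for all but at most $\eps N$ players.
\item[(b)] There is an ideal $\FF_{\ell^2}$-linear scheme with a self-dual structure $\cA$ such that every $\cA$-private multiplicative scheme with secrets in $K^k$, for any finite field $K$ and any $k\ge1$, has $h_p>2-\eps$ for all but at most $\eps N$ players.
\end{itemize}
\end{theorem}

\begin{proof}
Call a player \emph{cheap} if $h_p\le2-\eps$. We first choose a constant $n_0$ and, for each finite set $X$, an ideal scheme $L$ on a set of players $X\sqcup E$.

For (a), take the scheme of Example \ref{ex:prime}, which has a $(1,2,3)$-web on $X$. Put $n_0=1+12/\eps$, as in Proposition \ref{prop:onehead}.

For (b), let $\nu\in\FF_\ell$ be as in Example \ref{ex:hermitian}, so that $1-4\nu\ne0$. Choose integers $g\ge16/\eps$ and $r\ge s>32/\eps$ with $s\equiv2\pmod{2\ell}$ and $r\equiv1-\nu\pmod\ell$. That example gives a Hermitian scheme with an $(r,s,g)$-web and an $(r+\ell,s,g)$-web on $X$. The integer
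\[
\Delta(r,s)=(s-3)^2+4(r-1)
\]
is odd and congruent to $1-4\nu$ modulo $\ell$. It is therefore coprime to $\Delta(r+\ell,s)=\Delta(r,s)+4\ell$. So for every $K$, Proposition \ref{prop:manyheads} applies to at least one of the two parameter triples. Let $n_0$ be the larger of the two constants it provides.

In both cases fix $X$ with $|X|\ge2n_0/\eps$, and form the scheme $L[d]$ of Section \ref{sec:composition} for a large integer $d$. Its set of players is $(X\times G)\sqcup E$, where $|G|\to\infty$ with $d$. By Lemma \ref{lem:composition}, it has a $Q_2$ structure in case (a) and is Hermitian in case (b). In case (b), add a player with share $0$ if needed to make the number of players odd, and apply Lemma \ref{lem:selfdual}. This preserves all webs. Let $\cA$ be the resulting structure.

Take any $\cA$-private multiplicative scheme as in the statement. Choose $f:X\to G$ such that $(p,f(p))$ is cheap whenever $\{p\}\times G$ contains a cheap player. By Lemma \ref{lem:composition}, the graph of $f$ carries webs with the parameters above. So it has at most $n_0$ cheap players, by Proposition \ref{prop:onehead} or \ref{prop:manyheads}. The total number of cheap players is then at most
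\[
n_0|G|+|E|+1\le\eps|X||G|\le\eps N
\]
for all sufficiently large $d$.
\end{proof}

For a $Q_2$ structure $\cA$, let $\lambda_K(\cA)$ be the least size of a $K$-linear scheme $L$ with $\cA(L)=\cA$. Let $\mu_K(\cA)$ be the infimum of the sizes of $\cA$-private multiplicative schemes with secrets in $K$.

\begin{corollary}\label{cor:factor}
For every finite field $K$,
\[
\sup_{\cA\text{ is }Q_2}\ \frac{\mu_K(\cA)}{\lambda_K(\cA)}=2.
\]
The same holds if only linear schemes are allowed in $\mu_K$. If $|K|$ is a square, the supremum over self-dual structures is also $2$.
\end{corollary}
\begin{proof}
Proposition \ref{prop:cdm} gives the upper bound. After extending scalars to $K$, Theorem \ref{thm:main} gives structures with $\lambda_K\le N$ and $\mu_K\ge(1-\eps)(2-\eps)N$.
\end{proof}

\begin{corollary}\label{cor:matroid}
For every prime $\ell$ there is an identically self-dual matroid, representable over $\FF_{\ell^2}$, which has no representation over any field that is isotropic for a nondegenerate diagonal bilinear form.
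\end{corollary}
\begin{proof}
Take the matroid from Theorem \ref{thm:main}(b) with $\eps=1/2$, and suppose that it has such a representation. Consider the ring generated by the entries of a representing matrix, the diagonal coefficients of the form, and the inverses of these coefficients and of the nonzero maximal minors. Its quotient by a maximal ideal is a finite field, over which we obtain a representation of the same kind. This is an ideal multiplicative scheme, and its private sets are determined by the matroid. All its players have $h_p\le1$, contradicting the theorem.
\end{proof}

\section{Webs and Entropy}\label{sec:webs}
In this section we fix an $\cA$-private multiplicative scheme with secrets in $R=K^k$.

\subsection{Differences of Sharings}
A nonlinear scheme does not let us subtract sharings, so we do it formally. For $z=\sum_\omega n_\omega[\omega]$ in the free abelian group $\ZZ[\Omega]$, put
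\[
z_0=\sum_\omega n_\omega\omega_0\in R,\qquad z_p=\sum_\omega n_\omega[\omega_p]\in\ZZ[\Sigma_p].
\]
For $D\subseteq P$, let $Z(D)$ be the subgroup of all $z$ with $z_p=0$ for every $p\in P\setminus D$. Extend each $B_p$ biadditively to $\ZZ[\Sigma_p]$. Then \eqref{eq:mult} gives
\begin{equation}\label{eq:local}
\sum_{p\in D\cap D'}B_p(z_p,z'_p)=z_0z'_0\qquad\text{for }z\in Z(D),\ z'\in Z(D').
\end{equation}
For linear schemes, identities of this type underlie G\'al's characterization of span program size \cite{Gal01}. If $P\setminus D$ is private, some $z\in Z(D)$ has $z_0=1$: take the difference of a sharing of $1$ and a sharing of $0$ that agree on $P\setminus D$.

The next lemma says that short shares force many coincidences among such differences. The resampling in its proof is the copy construction from the theory of information inequalities \cite{ZY98}.

\begin{lemma}\label{lem:entropy}
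Let $D_1,\dots,D_m$ have private complements, let $Y\subseteq P$, and put
\[
M=\Big\{(z^1_0,\dots,z^m_0)\ \Big|\ z^i\in Z(D_i),\ \sum_i z^i_p=0\text{ for all }p\in Y\Big\}\subseteq R^m.
\]
Then $\log_{|R|}|M|\ge m-\sum_{p\in Y}h_p$.
\end{lemma}
\begin{proof}
Define a Markov chain $T^0,\dots,T^m$ on $\Omega$ as follows. Let $T^0$ be distributed as $S$, and draw $T^i$ from the distribution of $S$ conditioned on agreeing with $T^{i-1}$ on $P\setminus D_i$. Every $T^i$ is distributed as $S$. By privacy, $T^i_0$ is uniform given $T^0,\dots,T^{i-1}$. So the vector of increments $a=(T^i_0-T^{i-1}_0)_{i\in[m]}$ is uniform on $R^m$ and independent of $T^0$.

Suppose two possible trajectories $(\omega^i)$ and $(\eta^i)$ satisfy $\omega^0=\eta^0$ and $\omega^m_Y=\eta^m_Y$. The elements
\[
z^i=[\omega^i]-[\omega^{i-1}]-[\eta^i]+[\eta^{i-1}]\in Z(D_i)
\]
have sum $[\omega^m]-[\eta^m]$, so the two vectors of increments differ by an element of $M$. Thus $a$ takes at most $|M|$ values once $T^0$ and $T^m_Y$ are given, and
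\[
m\log|R|=H(a\mid T^0)\le H(T^m_Y)+\log|M|\le\sum_{p\in Y}H(S_p)+\log|M|.\qedhere
\]
\end{proof}

\subsection{Webs and their Relations}
Fix $X\subseteq P$ and integers $r\ge1$, $s\ge2$ and $g\ge1$. An \emph{arrow} is a pair $\tau=(p,Q)$ with $p\in X$, $Q\subseteq X\setminus\{p\}$ and $|Q|=r$. Its \emph{tail} is $p$, its \emph{heads} are the elements of $Q$, and its \emph{support} is $\un\tau=\{p\}\cup Q$. A \emph{shape} is an arrow or a single player $q\in X$. In the second case the support is $\{q\}$, and $q$ counts as a head. Two shapes are \emph{compatible} in each of the following cases:
\begin{itemize}
\item[(C1)] Their supports meet in exactly one player, which is a head of both.
\item[(C2)] They are equal.
\item[(C3)] They are arrows with distinct tails, and their supports meet in exactly $s$ players, including both tails.
\end{itemize}

\begin{definition}\label{def:web}
An \emph{$(r,s,g)$-web} on $X$ for $\cA$ is a family of sets $D_{\tau,\gamma}\subseteq P$, one for each shape $\tau$ and each \emph{color} $\gamma\in[g]$, such that:
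\begin{enumerate}
\item $P\setminus D_{\tau,\gamma}\in\cA$ and $D_{\tau,\gamma}\cap X=\un\tau$.
\item If $(\tau,\gamma)\ne(\tau',\gamma')$ and $\tau,\tau'$ are compatible, then $D_{\tau,\gamma}\cap D_{\tau',\gamma'}\subseteq X$.
\end{enumerate}
A web for a linear scheme $L$ is a web for $\cA(L)$.
\end{definition}

Suppose that such a web is given. For two members as in (2), the sum in \eqref{eq:local} runs over $\un\tau\cap\un{\tau'}$.

\begin{definition}
Let $\tau$ be an arrow with tail $p$. A \emph{relation} of $\tau$ in color $\gamma$ is a pair
\[
(u,w)\in Z(D_{p,\gamma})\times Z(D_{\tau,\gamma})\quad\text{with}\quad u_p=w_p.
\]
Its \emph{value} is $(u_0,w_0)\in R^2$. For $Y\subseteq X$, the relation is \emph{$Y$-tame} if
\[
B_q(w_q,w'_q)=w_0w'_0
\]
whenever $\tau'$ is an arrow with $\un{\tau'}\cap Y\subseteq\un\tau$, the player $q$ is a head of both $\tau$ and $\tau'$, and $w'\in Z(D_{\tau',\gamma'})$ for some color $\gamma'$. We write $M_{\tau,\gamma}(Y)\subseteq R^2$ for the group of values of the $Y$-tame relations of $\tau$ in color $\gamma$.
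\end{definition}

Enlarging $Y$ weakens the condition, so $M_{\tau,\gamma}(Y)\subseteq M_{\tau,\gamma}(X)$. To produce tame relations we use many arrows with few heads in total. Call a family of arrows \emph{sparse} if the tails are distinct, no tail is a head of a member, and any two members share at most one head.

\begin{lemma}\label{lem:sparse}
Let $\cD$ be a sparse family and let $Y$ be the union of its supports. For every color $\gamma$,
\[
\sum_{\tau\in\cD}\log_{|R|}|M_{\tau,\gamma}(Y)|\ \ge\ 2|\cD|-\sum_{p\in Y}h_p.
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:entropy} to the $2|\cD|$ sets $D_{p,\gamma}$ and $D_{\tau,\gamma}$, where $\tau=(p,Q)$ runs over $\cD$. An element of $M$ comes from elements $-u^\tau\in Z(D_{p,\gamma})$ and $w^\tau\in Z(D_{\tau,\gamma})$ whose total sum vanishes at every player of $Y$. It suffices to show that each $(u^\tau,w^\tau)$ is a $Y$-tame relation, since then $M$ embeds in $\prod_\tau M_{\tau,\gamma}(Y)$.

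The tail $p$ of $\tau$ lies in only two of these sets, so $u^\tau_p=w^\tau_p$. Let $q$ be a head of $\tau$, and let $\cD_q$ be the set of members of $\cD$ having $q$ as a head. Then $\sum_{\sigma\in\cD_q}w^\sigma_q=0$. Choose $z\in Z(D_{q,\gamma})$ with $z_0=1$. By (C1) and \eqref{eq:local}, we have $B_q(w^\sigma_q,z_q)=w^\sigma_0$ for $\sigma\in\cD_q$. Hence $\sum_{\sigma\in\cD_q}w^\sigma_0=0$ as well.

Now let $\tau'$ have $q$ as a head and satisfy $\un{\tau'}\cap Y\subseteq\un\tau$, and let $w'\in Z(D_{\tau',\gamma'})$. For $\sigma\in\cD_q\setminus\{\tau\}$ we have $\un\sigma\subseteq Y$, so $\un\sigma\cap\un{\tau'}\subseteq\un\sigma\cap\un\tau=\{q\}$. Thus $\sigma$ and $\tau'$ are distinct and satisfy (C1). Summing over these $\sigma$ gives
\[
B_q(w^\tau_q,w'_q)=-\sum_\sigma B_q(w^\sigma_q,w'_q)=-\sum_\sigma w^\sigma_0w'_0=w^\tau_0w'_0.\qedhere
\]
\end{proof}

Tame relations satisfy the norm and trace equations from the introduction.

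\begin{lemma}\label{lem:normtrace}
Let $(u,w)$ be a $Y$-tame relation of $\tau$, and let $(u',w')$ be a relation of $\tau'$.
\begin{enumerate}
\item If $\tau=\tau'$ and the colors differ, then $u_0u'_0=(1-r)w_0w'_0$.
\item If $\tau,\tau'$ satisfy \textup{(C3)} and $\un{\tau'}\cap Y\subseteq\un\tau$, then $u_0w'_0+w_0u'_0=(3-s)w_0w'_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases \eqref{eq:local} expresses $w_0w'_0$ as a sum over $\un\tau\cap\un{\tau'}$. By tameness, each common head contributes $w_0w'_0$.

In (1) there are $r$ common heads. The tail $p$ contributes $B_p(u_p,u'_p)$, which is $u_0u'_0$ by \eqref{eq:local} for the shape $p$ in the two colors.

In (2) there are $s-2$ common heads. The tail $p$ of $\tau$ is a head of $\tau'$, so the shapes $p$ and $\tau'$ satisfy (C1). Therefore $p$ contributes $B_p(u_p,w'_p)=u_0w'_0$. Likewise the tail $p'$ of $\tau'$ contributes $B_{p'}(w_{p'},u'_{p'})=w_0u'_0$.
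\end{proof}

For $a\in R$ and $t\in[k]$, write $a(t)\in K$ for the $t$-th coordinate. A relation $(u,w)$ is \emph{$t$-isotropic} if $w_0(t)\ne0$ and its \emph{slope} $\rho=u_0(t)/w_0(t)$ satisfies $\rho^2=1-r$. A subgroup of $R^2$ is \emph{nonzero at $t$} if it contains some $(x,y)$ with $(x(t),y(t))\ne(0,0)$.

\begin{lemma}\label{lem:three}
If $M_{\tau,\gamma}(Y)$ is nonzero at $t$ for three colors $\gamma$, then $\tau$ has a $Y$-tame $t$-isotropic relation.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:normtrace}(1), the $t$-th coordinates of three suitable values are nonzero vectors of $K^2$ that are pairwise orthogonal for the form $xx'-(1-r)yy'$. If none were orthogonal to itself, they would be linearly independent. So one of them satisfies $x^2=(1-r)y^2$, and it has $y\neq0$ because it is nonzero.
\end{proof}

\subsection{Arrows with One Head}
For $r=1$ and $s=2$, the arrows are the arcs $p\to q$ of the complete digraph on $X$, and (C3) says that two arcs are opposite.

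\begin{proposition}\label{prop:onehead}
Let $0<\eps<1$ and $k=1$. If $\cA$ has a $(1,2,3)$-web on $X$, then at most $1+12/\eps$ players of $X$ have $h_p\le2-\eps$.
\end{proposition}
\begin{proof}
Let $I$ be the set of these players. Fix $q\in I$ and a color $\gamma$. The arcs $\tau=(p\to q)$ with $p\in I$ and $M_{\tau,\gamma}(X)=0$ form a sparse family $\cD$. Lemma \ref{lem:sparse} gives $0\ge\eps|\cD|-2$. By Lemma \ref{lem:three}, it follows that all but at most $6|I|/\eps$ of the arcs within $I$ have an $X$-tame $1$-isotropic relation.

Since $r=1$, such a relation has $u_0=0$ and $w_0\ne0$. If two opposite arcs both had one, Lemma \ref{lem:normtrace}(2) would give $0=w_0w'_0$, which is impossible in a field. Hence $\binom{|I|}{2}\le6|I|/\eps$.
\end{proof}

\subsection{Arrows with Many Heads}
When $k>1$, different relations may be nonzero at different coordinates. We then find only a small proportion of arrows that work for a common coordinate, and we compensate by taking $s$ large.

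\begin{proposition}\label{prop:manyheads}
Let $0<\eps<1$, $g\ge16/\eps$ and $r\ge s>32/\eps$. There is a constant $n_0=n_0(\eps,r,s)$ with the following property. If $\cA$ has an $(r,s,g)$-web on $X$ and $(s-3)^2+4(r-1)\ne0$ in $K$, then at most $n_0$ players of $X$ have $h_p\le2-\eps$.
\end{proposition}
\begin{proof}
Choose a prime $m\ge4r/\eps$, and put
\[
b=m^2+rm,\qquad n_0=2s(r+1)b+r+1.
\]
Let $I=\{p\in X\mid h_p\le2-\eps\}$ and suppose that $|I|>n_0$. All arrows below have support in $I$. Call an arrow \emph{$t$-good} if it has a $Y$-tame $t$-isotropic relation for some $Y\subseteq I$ with $|Y|\le b$.

\smallskip
Claim 1: for some $t$, the proportion of $t$-good arrows is at least $\eps/8$.

Consider the $b$-element set $\FF_m^2\sqcup([r]\times\FF_m)$. For each $(\alpha,\beta)\in\FF_m^2$, take the arrow with tail $(\alpha,\beta)$ and heads $(i,\alpha+i\beta)$ for $i\in[r]$. Since $r\le m$, these $m^2$ arrows form a sparse family. Transport it to $I$ by any injection, obtaining a family $\cD$ whose supports have union $Y$. For each color, Lemma \ref{lem:sparse} gives
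\[
\sum_{\tau\in\cD}\log_{|R|}|M_{\tau,\gamma}(Y)|\ge\eps m^2-2rm\ge\frac{\eps m^2}{2}.
\]
A subgroup of $R^2$ that is nonzero at exactly $j$ coordinates has at most $|R|^{2j/k}$ elements. So $M_{\tau,\gamma}(Y)$ is nonzero at $t$ for a proportion at least $\eps/4$ of the triples $(\tau,\gamma,t)\in\cD\times[g]\times[k]$. The proportion of pairs $(\tau,t)$ for which this happens in three or more colors is then at least $\eps/4-2/g\ge\eps/8$. For these pairs $\tau$ is $t$-good, by Lemma \ref{lem:three}. If the injection is uniformly random, each member of $\cD$ is a uniformly random arrow. Averaging proves the claim.

\smallskip
Fix such a $t$. For each $t$-good arrow $\tau$, fix a set $Y_\tau$ and a relation as in the definition, and let $\rho_\tau$ be its slope.

\smallskip
Claim 2: there are three $t$-good arrows such that any two of them, $\tau$ and $\tau'$, satisfy (C3) and $\un{\tau'}\cap Y_\tau\subseteq\un\tau$.

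Choose uniformly at random, and disjointly from one another, players $p_1,\dots,p_s\in I$ and sets $Q_1,\dots,Q_s\subseteq I$ of size $r-s+1$. This uses at most $s(r+1)$ players. The arrows
\[
\tau_i=\big(p_i,\ \{p_j\mid j\ne i\}\cup Q_i\big),\qquad i\in[s],
\]
satisfy (C3) pairwise, and each is uniformly distributed. Call $i$ \emph{successful} if $\tau_i$ is $t$-good and no chosen player outside $\un{\tau_i}$ lies in $Y_{\tau_i}$. Given a $t$-good value of $\tau_i$, the second requirement fails with probability at most $s(r+1)b/(|I|-r-1)\le1/2$. So the expected number of successful indices is at least $s\eps/16>2$. Some choice has three of them, which proves the claim.

\smallskip
By Lemma \ref{lem:normtrace}(2), any two of the three slopes have sum $3-s$. They are therefore equal to a common $\rho\in K$ with $2\rho=3-s$. As $\rho^2=1-r$, we obtain $(s-3)^2=4(1-r)$ in $K$, contrary to the hypothesis.
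\end{proof}

\section{Compositions}\label{sec:composition}
Our examples of webs need many players outside $X$, about which Section \ref{sec:webs} says nothing. To outnumber them, we share each share of $X$ again among a large set of new players. Composition of schemes is a standard operation. The inner scheme we use is a classical projective geometry code.

Let $F$ be a finite field of characteristic $\ell$. Let $G$ be the set of points of the projective space of dimension $2d$ over $\FF_\ell$. Let $C\subseteq F\oplus F^G$ be spanned by the vectors $(1,\mathbf 1_W)$, where $W$ runs over the projective subspaces of dimension $d$. Two such subspaces meet in a nonempty projective subspace, whose number of points is $1$ modulo $\ell$. Hence
\begin{equation}\label{eq:inner}
aa'=\sum_{v\in G}y_vy'_v\qquad\text{for all }(a,y),(a',y')\in C.
\end{equation}

Given an ideal $F$-linear scheme $L$ on $X\sqcup E$, define an ideal scheme on $(X\times G)\sqcup E$ by
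\[
L[d]=\big\{(x_0,(y^p)_{p\in X},x_E)\ \big|\ x\in L\text{ and }(x_p,y^p)\in C\text{ for all }p\in X\big\}.
\]

\begin{lemma}\label{lem:composition}
The scheme $L[d]$ has the following properties.
\begin{enumerate}
\item If $\cA(L)$ is $Q_2$, so is $\cA(L[d])$.
\item If $L$ is Hermitian, so is $L[d]$.
\item If $L$ has an $(r,s,g)$-web on $X$ indexed by at most $\ell^d+1$ pairs $(\tau,\gamma)$, then $L[d]$ has an $(r,s,g)$-web on the graph of every function $f:X\to G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take two vectors of $L[d]$ with secret $1$, coming from $x,x'\in L$. Some player $p$ has $x_px'_p\ne0$. If $p\in E$, both vectors are nonzero at $p$. If $p\in X$, then \eqref{eq:inner} shows that both are nonzero at some $(p,v)$.

For (2), the space $C$ is stable under conjugation. So \eqref{eq:inner} gives $x_p\ov{x'_p}=\sum_v y^p_v\ov{y'^p_v}$ for every $p\in X$, and we substitute this in the Hermitian identity for $L$.

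For (3), write the web as $(D_j)_{j\in J}$. The quotient of $\FF_\ell^{2d+1}$ by the line $f(p)$ can be identified with $\FF_{\ell^d}^2$. The $\ell^d+1$ one-dimensional $\FF_{\ell^d}$-subspaces of the latter lift to projective $d$-subspaces of $G$ that meet pairwise exactly in $f(p)$. Assign distinct ones $W_{p,j}$ to the indices $j\in J$, and put
\[
D'_j=(D_j\cap E)\cup\bigcup_{p\in D_j\cap X}\{p\}\times W_{p,j}.
\]
If $x\in L$ has $x_0=1$ and vanishes at all players outside $D_j$, then taking $y^p=x_p\mathbf 1_{W_{p,j}}$ shows that the complement of $D'_j$ is private. The set $D'_j$ contains $(p,f(p))$ exactly when $p\in D_j\cap X$. Finally, if $j\ne j'$ and $D_j\cap D_{j'}\subseteq X$, then $D'_j\cap D'_{j'}$ lies in the graph of $f$.
\end{proof}

\section{A Small Menagerie}\label{sec:menagerie}
It remains to exhibit ideal schemes with webs on a given finite set $X$.

\subsection{A \texorpdfstring{$Q_2$}{Q2} Structure over a Prime Field}
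\begin{specimen}\label{ex:prime}
Take $(r,s,g)=(1,2,3)$, and let $J$ be the set of pairs consisting of a shape and a color. We attribute to each $j\in J$ the head and the support $\un j$ of its shape. Two elements of $J$ are compatible exactly when they have the same head or are opposite arcs.

For $\xi\in\FF_\ell^J$, let the secret be $\sum_j\xi_j$, and distribute the following shares:
\begin{itemize}
\item Each $p\in X$ receives the sum of the $\xi_j$ with $p\in\un j$.
\item For each $j\in J$, a new player receives $\xi_j$.
\item For each incompatible pair $\{j,j'\}$, a new player receives $\xi_j+\xi_{j'}$.
\end{itemize}
This defines an ideal scheme $L$. The $j$-th unit vector has secret $1$; let $D_j$ be the set of players to which it gives a nonzero share. Then $D_j\cap X=\un j$, and two different $D_j$ share a new player only if their indices are incompatible. So these sets form a $(1,2,3)$-web.

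We check that $\cA(L)$ is $Q_2$. Suppose that $\xi$ and $\eta$ have secret $1$ and that no player has a nonzero share in both. Let $J_1,J_2\subseteq J$ be their supports, which are nonempty. The players of the second kind show that $J_1\cap J_2=\emptyset$. Those of the third kind then show that every element of $J_1$ is compatible with every element of $J_2$.

We claim that some player of $X$ lies in the support of every element of $J_1\cup J_2$. This is clear if all these elements have the same head. Otherwise $J_1$ contains an arc $p\to q$ and $J_2$ contains an arc $q\to p$. Then every element of $J_1$ has head $p$ or is an arc $p\to q$, so its support contains $p$. Likewise the support of every element of $J_2$ contains $q$. If the claim failed, some $j\in J_1$ would miss $q$ and some $j'\in J_2$ would miss $p$. These have heads $p$ and $q$ and have different supports, so they are incompatible. This proves the claim.

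The player given by the claim receives $1$ from both $\xi$ and $\eta$, a contradiction.
\end{specimen}

\subsection{A Hermitian Scheme}
\begin{specimen}\label{ex:hermitian}
The field $F=\FF_{\ell^2}$ has $\ell$ elements of trace $1$, and at most one of them lies in $\FF_\ell$. Fix $\theta\notin\FF_\ell$ with $\theta+\ov\theta=1$, and put $\nu=\theta\ov\theta\in\FF_\ell$. Then $1-4\nu=(\theta-\ov\theta)^2\ne0$.

Let $r\equiv1-\nu$ and $s\equiv2$ modulo $\ell$, and let $g\ge1$. We construct a Hermitian scheme with both an $(r,s,g)$-web and an $(r+\ell,s,g)$-web on $X$. Let $J$ be the disjoint union of the index sets of the two webs, ordered in any way. For $j\in J$, let $c^j\in F^X$ have entry $1$ at the heads of $j$, entry $\theta$ at its tail if it has one, and entry $0$ elsewhere. For compatible indices $j,j'$ of the same web, the sum $\sum_p c^j_p\ov{c^{j'}_p}$ equals
\[
\begin{cases}
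1&\text{in case (C1), which includes two equal single players},\\
\theta\ov\theta+r&\text{for two equal arrows},\\
\theta+\ov\theta+s-2&\text{in case (C3)}.
\end{cases}
\]
All three values are $1$ in $F$.

Start with the vectors $v^j=(1,c^j)\in F^{\{0\}\cup X}$. For each pair $j<j'$ such that $e=1-\sum_p c^j_p\ov{c^{j'}_p}$ is nonzero, add a player at which $v^j$ has entry $e$, $v^{j'}$ has entry $1$, and all other vectors vanish. Now vectors with distinct indices are orthogonal for the Hermitian form. Next, for each $j$, the element $1-\sum_p v^j_p\ov{v^j_p}$ lies in $\FF_\ell$, so it is a norm $a\ov a$. Add a player at which $v^j$ has entry $a$ and all other vectors vanish.

The resulting vectors span a Hermitian scheme. Let $D_j$ be the set of players at which $v^j$ is nonzero. Its complement is private since $v^j_0=1$, and $D_j\cap X$ is the support of $j$. No player was added for a compatible pair, so the sets $D_j$ form the two required webs.
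\end{specimen}

\section{Roads Ahead}\label{sec:ahead}
\subsection{The Second-Order Term}
By Theorem \ref{thm:main}, an ideal scheme on $N$ players with a $Q_2$ structure may need size $2N-o(N)$ to become multiplicative. We have not tried to optimize the error term. Can it be bounded by a constant?

\subsection{Self-dual Structures over Other Fields}
Binary and ternary matroids are uniquely representable over $\FF_2$ and $\FF_3$ respectively. So over these fields every representation of an identically self-dual matroid is isotropic for a diagonal form, and Theorem \ref{thm:main}(b) has no analogue. We do not know the optimal factor for ideal self-dual schemes over the other finite fields of nonsquare order, starting with $\FF_5$.

\subsection{Rings with Nilpotents}
The ring $K^k$ in Theorem \ref{thm:main}(b) cannot be replaced by an arbitrary commutative $K$-algebra. Let $R=K\oplus V$ with $V^2=0$, and let $L$ be an ideal $K$-linear scheme with a $Q_2$ structure. Share the component in $K$ as in Proposition \ref{prop:cdm}, and share each coordinate of the component in $V$ with $L$ alone. The pairing of $L$ with $L^\perp$ computes the product, and every player has $h_p\le(\dim V+2)/(\dim V+1)$. It would be interesting to express the optimal factor for a general algebra in terms of its multiplication.

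\end{document}
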